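# The diffusion tensor of the mirror–rotator Lorentz lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle on a square lattice filled at random with mirrors and rotators. We prove that its mean square displacement is bounded when left and right rotators have different probabilities. When these are equal it is asymptotic to $4Dt$ with $D>0$, although every orbit is closed; the only exception is a lattice of parallel mirrors. The diffusion tensor is obtained exactly, as an algebraic function of the weights times one universal constant. We also find the non-Gaussian scaling form of the displacement and the growth exponents of its moments.

PACS numbers: 05.50.+q, 05.60.Cd, 64.60.ah

---

Lorentz lattice gases were introduced as deterministic models of transport in a frozen random medium [1,2]. When every site of the square lattice carries a scatterer, the orbits are percolation hulls and are closed [3]. Simulations at the percolation threshold nevertheless show a mean square displacement linear in time, which Ziff, Kong and Cohen explained by a scaling argument [4,5]. Martins and Nienhuis [6] related the mixed gas of mirrors and rotators to a variant of the Temperley–Lieb algebra and found two integrable curves of positive weights. From the Bethe Ansatz they predicted the orbit dimension $7/4$ on these curves, and they suggested that a whole surface of weights is critical. More recently, the unparametrized loops of square-lattice percolation have been shown to converge to the conformal loop ensemble $\mathrm{CLE}_6$ [7,8]. To our knowledge the linear law has not been proved, and the dependence of its coefficient on the weights has not been determined.

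In this letter we settle both questions on the whole critical surface. Each site of $\mathbb Z^2$ independently carries a mirror $/$, a mirror $\backslash$, a right rotator or a left rotator, with probabilities $w_a,w_b,w_c,w_d$. The particle starts at the midpoint of an edge, with one of the four unit velocities chosen uniformly. Let $X_t$ be its displacement at integer time $t$. When $w_c=w_d$, put $p=w_a+w_c$. For $0<p<1$ define $\alpha\in(0,\pi)$ and a matrix $A$ by

$$\frac p{1-p}=\frac{\sin(\alpha/3)}{\sin((\pi-\alpha)/3)},\qquad A=\begin{pmatrix}1&\cos\alpha\\0&\sin\alpha\end{pmatrix}.\tag{1}$$

Let $\Gamma$ be the nested whole-plane $\mathrm{CLE}_6$. Orient each loop by a fair coin and parametrize it periodically by its $7/4$-dimensional Minkowski content. Define a measure $\Pi$ on $\mathbb R^2\setminus\{0\}$ and a constant $D_*$, both independent of the weights, by

$$\int F\,d\Pi=E\sum_{\gamma\in\Gamma}\oint \mathbf 1\{\gamma(u)\in[0,1]^2\}\,F\big(\gamma(u+1)-\gamma(u)\big)\,du,\qquad D_*=\frac18\int|z|^2\,d\Pi .\tag{2}$$

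**Theorem.**

*(I) If $w_c\ne w_d$, every moment of $X_t$ is bounded in $t$.*

*(II) If $w_c=w_d$ and $0<p<1$, then $0<D_*<\infty$ and*

$$\lim_{t\to\infty}\frac{E[X_tX_t^{T}]}{2t}=\frac{D_*}{\sin\alpha}\begin{pmatrix}1&-\cos\alpha\\-\cos\alpha&1\end{pmatrix}.\tag{3}$$

*The determinant of this tensor is $D_*^2$, and*

$$D=\lim_{t\to\infty}\frac{E|X_t|^2}{4t}=\frac{D_*}{\sin\alpha}=\frac{2\,(1-p+p^2)^{3/2}}{3\sqrt3\;p(1-p)}\,D_* .\tag{4}$$

*(III) Under the hypotheses of (II) there is a length $\ell=\ell(t)=t^{4/7+o(1)}$ such that*

$$\frac{\ell^2}{t}\,E\,F(AX_t/\ell)\longrightarrow\frac{\sin\alpha}{2}\int F\,d\Pi\tag{5}$$

*for every continuous $F$ with $|F(z)|\le C(|z|^\sigma+|z|^{\sigma'})$, where $1/4<\sigma\le\sigma'$. In particular $E|X_t|^\sigma=t^{(4\sigma-1)/7+o(1)}$ for every $\sigma>1/4$.*

The excluded values $p=0,1$ describe parallel mirrors, for which the motion is ballistic. Part (I) is an easy consequence of the known mapping to percolation. The new results are (II) and (III).

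Their proof requires control of the time spent along the orbits. For the triangular lattice such control is due to Garban, Pete and Schramm [9] and to Holden, Li and Sun [10]. For a single interface on the isotropic square lattice it was recently obtained in [11]. We need all loops of the plane at arbitrary anisotropy, so we prove the required statement below, following the second moment strategy of [9]. We must also exclude rare fast excursions, which could dominate the mean square displacement.

We begin with the mapping to percolation [3,5]. The particle turns at every step, so it reaches one sublattice horizontally and the other vertically. A right rotator acts as $\backslash$ on horizontal arrivals and as $/$ on vertical ones, and a left rotator does the opposite. The particle therefore sees independent mirrors, equal to $/$ with probability $w_a+w_d$ on one sublattice and $w_a+w_c$ on the other.

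Each mirror joins the centres of two faces of equal parity. Call it *open* if they are even and *dual* if they are odd. The open mirrors form a bond percolation whose two edge probabilities add up to $1\pm(w_c-w_d)$. If $w_c\neq w_d$, either the open or the dual model is subcritical and has exponentially decaying cluster diameters [12]. An orbit is flanked by an open path on one side and a dual path on the other, so (I) follows.

From now on the mirrors are independent and equal to $/$ with probability $p\in(0,1)$. Constants $c,C$ may depend on $p$ and on fixed test functions, and radii are rounded to integers when necessary. Let $\Lambda_k=[-k,k]^2\cap\mathbb Z^2$, and call $\Lambda_l\setminus\Lambda_k$ the annulus $(k,l)$. A *strand* is a piece of a loop, and an *arm* is an open or a dual path. An annulus is crossed by a strand exactly when it is crossed by arms of both kinds. The number of crossing strands is even, and $\pi_j(k,l)$ denotes the probability that it is at least $j$.

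Let $\pi_2(n)$ be the probability that the loop through a given edge, mapped by $A$, leaves the disc of radius $n$ around that edge. By reflection in the diagonal, it is the same for horizontal and vertical edges. Put $\tau(n)=n^2\pi_2(n)$. We use three sets of known results.

**(A) Crossing estimates.** The model has the box-crossing property [13]. We use its standard consequences [13,14]: $\pi_2(n)\asymp\pi_2(1,n)$, and for $1\le k\le l\le m$,

$$\pi_2(k,l)\pi_2(l,m)\le C\pi_2(k,m),\qquad \pi_2(k,l)\ge c\,k/l,\qquad \pi_4(k,l)\le C(k/l)^c\pi_2(k,l).\tag{6}$$

One arm from radius $k$ to radius $l$ has probability at most $C(k/l)^c$. Three alternating arms in a coordinate half-plane have probability at most $C(k/l)^2$. From (6),

$$\tau(k)\le C(k/l)\,\tau(l).\tag{7}$$

**(B) Convergence of unparametrized loops.** Map the lattice by $x\mapsto Ax/n$. Along any sequence $n\to\infty$, the loops can be coupled with $\Gamma$ so that almost surely the following holds. The loops of diameter bounded below that meet a given bounded set are eventually matched one to one, and matched loops converge uniformly up to reparametrization. The limit $\Gamma$ is locally finite, and its law is invariant under similarities.

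For $p=1/2$ this is Theorem 1.1(ii) of [7]. For general $p$, (1) is the isoradial embedding, and the universality theorem of [8, Section 1.4] couples its loops with those at $p=1/2$. The distance used in [8] ignores multiplicities, but these cause no difficulty. Two distinct macroscopic loops within distance $\delta$ of each other give five arms in a half-plane near their leftmost point. By (A) and Reimer's inequality, this has probability $O(\delta^{-2}\delta^{2+c})$ in a bounded region.

**(C) Minkowski content.** Almost surely, for every $\gamma\in\Gamma$, the measures $\delta^{-1/4}\mathbf 1\{\operatorname{dist}(z,\gamma)\le\delta\}\,dz$ converge weakly as $\delta\to0$ to a finite measure $m_\gamma$. The loop has a periodic parametrization for which $m_\gamma$ is the image of $du$. This holds for Zhan's SLE loop measure [15, Sections 2.3 and 4], which is proportional to the loop intensity of $\Gamma$ [16, Theorem 1.1].

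Our first task is to compare the event that a long loop uses a given edge with the event that a long loop comes near it. For large $r$ let $B_r=\{x\in\mathbb Z^2:|Ax|\le r\}$, and suppose $B_r\subset\Lambda_\rho$. Let $H_0$ be the event that the loop through the edge east of the origin leaves $\Lambda_\rho$. Let $H\supset H_0$ be the event that some loop through a site of $B_r$ leaves $\Lambda_\rho$. By (6),

$$P(H)\asymp\pi_2(r,\rho),\qquad \chi:=P(H_0)/P(H)\asymp\pi_2(r).$$

Take $K$ with $B_r\subset\Lambda_K$ and $16K\le\rho$, and define two independent explorations.

- The inner exploration $\mathcal I$ reveals $\Lambda_K$. It follows every strand leaving $\Lambda_K$ until the strand returns or exits $\Lambda_{2K}$. It is *alive* if a loop through $B_r$ leaves $\Lambda_{2K}$.
- The outer exploration $\mathcal O$ reveals the complement of $\Lambda_{16K}$. It follows every strand entering $\Lambda_{16K}$ until the strand exits or reaches $\Lambda_{8K}$. It is *alive* if a loop leaving $\Lambda_\rho$ reaches $\Lambda_{8K}$.

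The points where explored strands reach radius $2K$, respectively $8K$, are the *tips*. An exploration is *separated* if its tips are at mutual distances at least $\delta K$, and *good* if it is alive and separated. Separation depends only on the annulus $(K,2K)$, respectively $(8K,16K)$. The next lemma is a form of Kesten's separation argument [14].

**Lemma 1.** *Let $\delta$ be small and $\delta K$ large. Each exploration is separated with probability at least $1-C\delta^c$. If both are good, then $P(H\mid\mathcal I,\mathcal O)\ge c(\delta)>0$.*

*Proof.* A tip within $\delta^{1/3}K$ of a corner requires an arm of probability $O(\delta^c)$. Elsewhere, two tips within $\delta K$ require three half-plane arms from radius $C\delta K$ to radius $c\delta^{1/3}K$. The sum over $O(1/\delta)$ positions is $O(\delta^{1/3})$.

Between consecutive tips, the unexplored region is bounded by a path of revealed mirrors. These paths are alternately open and dual. If $\mathcal O$ is alive, take the tip of an explored strand coming from outside $\Lambda_\rho$. The sides of this strand connect the two adjacent boundary paths to the outside of $\Lambda_\rho$. In the same way, $\mathcal I$ has an open and a dual boundary path connected to $B_r$. By separation, each of these four paths spans an arc of length at least $\delta K$ on the corresponding square.

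Choose two disjoint corridors of width $c\delta K$ and length at most $CK$ in the annulus $(2K,8K)$. One joins the midpoints of the two open arcs, and the other those of the two dual arcs. Prolong them radially to radii $K$ and $16K$.

Resample the revealed mirrors. By (A), with probability at least $c(\delta)$ the first corridor has an open crossing and the second a dual crossing. Each crossing meets the two boundary paths assigned to it and contains a piece joining them through unexplored sites only. In the original configuration these pieces complete an open and a dual arm from $B_r$ to the outside of $\Lambda_\rho$. Hence $H$ occurs. ∎

Let $\mathcal F_m$ be generated by the mirrors outside $\Lambda_m$.

**Lemma 2.** *There is a function $\eta$, tending to $0$ at infinity, such that whenever $B_r\subset\Lambda_m\subset\Lambda_\rho$,*

$$E\big|E(\mathbf 1_{H_0}-\chi\mathbf 1_H\mid\mathcal F_m)\big|\le\eta(m/r)\,P(H_0).\tag{8}$$

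*Proof.* Put $\nu=P(\cdot\mid H)$ and $M_k=\nu(H_0\mid\mathcal F_k)/\chi$, for $k$ with $B_r\subset\Lambda_k$. The event $H$ depends only on mirrors outside $B_r$. The event $H_0$ also requires the given loop to leave $B_r$, which has probability at most $C\pi_2(r)$ independently of those mirrors. Thus $M_k$ is a $\nu$-martingale in decreasing $k$, with mean $1$ and values in a fixed interval $[0,C]$. Its variance $v(k)$ is nonincreasing in $k$. The left side of (8) equals $P(H_0)E_\nu|M_m-1|$, so it suffices to show that $v(m)$ is small.

Let $K=Lk$, with $16K\le\rho$. Call $\mathcal I$ *simple* if exactly two strands cross the annulus $(k,K)$. It is alive with probability at least $c\pi_2(r,K)$. By (6) and Lemma 1, it is alive but not simple or not separated with probability at most $C(L^{-c}+\delta^c)\pi_2(r,K)$. Fix $L$ large. For all small $\delta$ we then have

$$P(\mathcal I\text{ is good and simple})\ge c\,\pi_2(r,K).$$

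If $\mathcal I$ is simple, the two crossing strands are joined by an inner arc determined by the mirrors in $\Lambda_K$. Any loop that visits $B_r$ and leaves $\Lambda_K$ contains this arc. Hence on $H\cap\{\mathcal I\text{ simple}\}$ we have $M_k=g(\mathcal I)$, where $g$ depends only on the annulus $(k,K)$. Explicitly, $\chi g$ is the probability that the arc uses the given edge, conditional on this annulus and on the arc visiting $B_r$.

Let $M=\nu(H_0\mid\mathcal O)/\chi$, and put

$$Q=\min_{0\le g\le C}E\big[\mathbf 1\{\mathcal O\text{ good}\}(M-g)^2\big].$$

We have $\mathcal F_{16K}\subset\sigma(\mathcal O)\subset\mathcal F_k$. Orthogonality of martingale increments, Lemma 1 and the independence of the two explorations give

$$v(k)-v(16K)\ge E_\nu(M_k-M)^2\ge c(\delta)\,\frac{\pi_2(r,K)}{P(H)}\,Q.\tag{9}$$

On the other hand, $P(H\mid\mathcal O)\le C\pi_2(r,K)\mathbf 1\{\mathcal O\text{ alive}\}$. Also, $\mathcal O$ is alive but not separated with probability at most $C\delta^c\pi_2(16K,\rho)$. Thus $\nu(\mathcal O\text{ not good})\le C\delta^c$, and

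$$v(16K)\le\operatorname{Var}_\nu M\le C\delta^c+C\,\frac{\pi_2(r,K)}{P(H)}\,Q.\tag{10}$$

Together these give $v(16Lk)\le C\delta^c+C(\delta)\,[v(k)-v(16Lk)]$. Sum this over $N$ consecutive blocks of ratio $16L$ lying between a large multiple of $r$ and $m$. The differences telescope, so $v(m)\le C\delta^c+C(\delta)/N$. We may let $N\to\infty$ as $m/r\to\infty$, and then let $\delta\to0$. ∎

We now use Lemma 2 to replace a count of steps by an area. Rescale by $x\mapsto Ax/n$. Let $V$ be an open disc and $f$ a continuous function with compact support in $V$. Let $I_x$ indicate that the loop through the edge east of $x$ leaves $V$. Let $J_x$ indicate that some loop through $x+B_r$ leaves $V$.

With a new small parameter $\delta$, take

$$r=\delta n,\qquad m=\delta^{1/2}n,\qquad \rho=\varepsilon n .$$

Here $\varepsilon=\varepsilon(\delta)\to0$ so slowly that $\varepsilon^{-2}[\eta(\delta^{-1/2})+(\delta^{1/2}/\varepsilon)^c]\to0$, with $c$ as in (6). Note that $\chi$ depends on $n$ and $\delta$, but not on $V$ or $f$.

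**Lemma 3.** *The sums $\tau(n)^{-1}\sum_xf(Ax/n)I_x$ are bounded in $L^2$, and*

$$\lim_{\delta\to0}\limsup_{n\to\infty}\ \tau(n)^{-2}\,E\Big(\sum_xf(Ax/n)(I_x-\chi J_x)\Big)^2=0.\tag{11}$$

*Proof.* For $x,y$ contributing to the sum, and $s=\max(|x-y|,1)$, we claim that

$$E[(I_x+\chi J_x)(I_y+\chi J_y)]\le C\pi_2(s)\pi_2(n).\tag{12}$$

Suppose first that $s\ge Cr$. A nonzero product requires strands crossing disjoint neighbourhoods of $x$ and $y$, of radius comparable to $s$. It also requires a strand crossing from radius $2s$ to radius $cn$, when this annulus is nonempty. Since $\chi\pi_2(r,s)\le C\pi_2(s)$, we obtain the bound $C\pi_2(s)^2\pi_2(s,n)$, and (6) gives (12). For $s<Cr$ the same argument applies to $I_xI_y$. The other terms are then at most $C\chi\pi_2(n)\le C\pi_2(s)\pi_2(n)$.

By (6), $\sum_{|y|\le s}\pi_2(\max(|y|,1))\le C\tau(s)$, which gives the $L^2$ bound. By (7), the pairs with $|x-y|_\infty\le3\rho$ contribute at most $C\varepsilon$ to (11).

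Consider any other pair and write $Z_x=I_x-\chi J_x$. The boxes $x+\Lambda_\rho$ and $y+\Lambda_\rho$ are disjoint. If $Z_x\ne0$, at least two strands cross the annulus $(m,\rho)$ around $x$. The event that at least four do so contributes at most

$$C\pi_2(m)\pi_4(m,\rho)\pi_2(\rho)\le C(m/\rho)^c\pi_2(\rho)^2$$

to $E|Z_xZ_y|$.

Let $W$ indicate that exactly two strands cross this annulus and that their loop leaves $V$. When exactly two cross, $Z_x=WZ'_x$, where $Z'_x$ is the translate of $\mathbf 1_{H_0}-\chi\mathbf 1_H$. The two strands are then joined inside $x+\Lambda_\rho$ whatever the mirrors in $x+\Lambda_m$ are. Therefore $WZ_y$ does not depend on those mirrors, and we may replace $Z'_x$ by its conditional expectation given all the others.

This conditional expectation depends only on $x+\Lambda_\rho$. Moreover, $|Z_y|$ is bounded by the translate of $\mathbf 1_{H_0}+\chi\mathbf 1_H$, which depends only on $y+\Lambda_\rho$ and has mean $2P(H_0)$. Lemma 2 now gives

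$$|E\,Z_xZ_y|\le C\big[\eta(m/r)+(m/\rho)^c\big]\pi_2(\rho)^2 .$$

There are $O(n^4)$ pairs, and $\pi_2(\rho)\le C\pi_2(n)/\varepsilon$. The choice of $\varepsilon$ completes the proof. ∎

We can now identify the limiting time along the loops. In the coupling (B), let $\gamma_n$ be the lattice loop matched with $\gamma$. Choose homeomorphisms $\phi_n$ from the parameter circle of $\gamma$ to the time circle of $\gamma_n$ such that $\gamma_n\circ\phi_n\to\gamma$ uniformly. Let $\nu_{n,\gamma}$ be the pull-back of the particle's time under $\phi_n$, divided by $\tau(n)$.

**Proposition 4.** *There is a constant $\beta=\beta(p)\in(0,\infty)$ such that every sequence $n\to\infty$ has a subsequence along which, almost surely, $\nu_{n,\gamma}\to\beta\,du$ weakly for all $\gamma\in\Gamma$. Moreover, $\tau(\lambda n)/\tau(n)\to\lambda^{7/4}$ for every $\lambda>0$.*

*Proof.* Let $V$ be a disc with rational centre and radius, and let $\Gamma_V$ be the union of the loops of $\Gamma$ that leave it. Only finitely many of these meet a given compact subset of $V$. By scale invariance, almost surely no loop touches $\partial V$ without leaving $\overline V$.

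Every second step of a loop is horizontal. The normalized time measure of the lattice loops leaving $V$ is therefore represented on $V$ by

$$\mu_n(f)=\frac{2}{\tau(n)}\sum_xf(Ax/n)I_x .$$

Since $\det A=\sin\alpha$, and the points at distance exactly $\delta$ from $\Gamma_V$ have zero area, (B) gives

$$\frac{\sin\alpha}{n^2}\sum_xf(Ax/n)J_x\longrightarrow\int f(z)\,\mathbf 1\{\operatorname{dist}(z,\Gamma_V)\le\delta\}\,dz=:\delta^{1/4}Y_\delta(f).$$

For fixed $\delta$, the numbers $2\chi n^2\delta^{1/4}/(\tau(n)\sin\alpha)$ are bounded. Pass to a subsequence along which they converge, to $b(\delta)$ say, for all $\delta=2^{-j}$. By Lemma 3, $\mu_n(f)$ is Cauchy in probability. Its limit is

$$\mu(f)=\lim_{\delta\to0}b(\delta)Y_\delta(f)\qquad\text{in probability.}$$

Along a further subsequence, $\mu_n\to\mu$ vaguely on every $V$, almost surely.

Let $f\ge0$ be nonzero. By (C), every limit point of $Y_\delta(f)$ lies between $\max_\gamma m_\gamma(f)$ and $\sum_\gamma m_\gamma(f)$, where $\gamma$ runs over the loops leaving $V$. These bounds are finite, and are positive with positive probability. Also $0<E\mu(f)<\infty$, because $E\mu_n(f)\asymp1$ and $\mu_n(f)$ is bounded in $L^2$. Hence $b(\delta)$ has a limit point $\beta\in(0,\infty)$, independent of $V$ and $f$. For each loop $\gamma$ leaving $V$,

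$$\beta m_\gamma\le\mu\le\beta\sum_{\gamma'\text{ leaving }V}m_{\gamma'}\qquad\text{on }V.\tag{13}$$

Next let $S$ be the set of points visited more than once, by one loop or by several. Let $S_{a,\delta}$ be the open set of points $z$ such that four arcs with disjoint parameter intervals run from distance less than $\delta$ from $z$ to distance greater than $a$. Every point of $S$ belongs, for some rational $a>0$, to $S_{a,\delta}$ for all small $\delta$.

For large $n$, each site mapped into a given compact subset of $S_{a,\delta}$ is the centre of an annulus $(C\delta n,can)$ crossed by four strands. Let $O$ be open and relatively compact in $V$. Fatou's lemma and (6) give

$$E\mu(O\cap S_{a,\delta})\le C\limsup_n\frac{\pi_2(\delta n)\,\pi_4(C\delta n,can)}{\pi_2(n)}\le C(a)\,\delta^c .$$

Thus $\mu(S)=0$. By (13) the measures $m_\gamma$ vanish on $S$, so they are mutually singular. Consequently $\mu=\beta\sum m_\gamma$ on $V$.

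Each $\gamma$ is covered by finitely many of the discs that it leaves, so the masses of $\nu_{n,\gamma}$ are bounded. For any family of subsequential limits $\nu_\gamma$, the images of those belonging to loops leaving $V$ add up to $\mu$ on $V$. These images do not charge $S$. Outside $S$ the parametrizations are injective and have disjoint ranges. Hence $\nu_\gamma=\beta\,du$.

It remains to determine $\beta$. For $f\geq0$ continuous, compactly supported and of integral one, put

$$K(\lambda)=E\sum_\gamma\oint f(\gamma(u))\,\mathbf 1\Big\{\max_{u'}|\gamma(u')-\gamma(u)|>\lambda\Big\}\,du .$$

This is finite by Fatou's lemma, and independent of $f$ by translation invariance. Scale invariance gives $K(\lambda)=\lambda^{-1/4}K(1)$. In particular $K$ is continuous, so equality inside the indicator has measure zero.

The corresponding lattice sums over edges, divided by $\tau(n)$, therefore converge almost surely. They are bounded in $L^2$ by Lemma 3, applied to finitely many discs of radius less than $\lambda/3$. There are $2n^2/\sin\alpha$ edges per unit area, so taking expectations gives

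$$\frac{2}{\sin\alpha}\,\frac{\pi_2(\lambda n)}{\pi_2(n)}\longrightarrow\beta K(1)\,\lambda^{-1/4}.$$

The case $\lambda=1$ shows that $\beta=2/(K(1)\sin\alpha)$, whatever the subsequence. The last assertion follows. ∎

Thus $\tau$ is regularly varying with index $7/4$, the orbit dimension predicted in [6]. We choose $\ell=\ell(t)$ so that

$$\beta\,\tau(\ell)\sim t .\tag{14}$$

Then $\ell=t^{4/7+o(1)}$ and $\ell^2/t\asymp1/\pi_2(\ell)$. At scale $\ell$, a stretch of $t$ steps corresponds to one unit of Minkowski content. The following estimate excludes much faster excursions.

**Lemma 5.** *For all large $t$ and all $\lambda\ge1$,*

$$P\Big(\max_{s\le t}|X_s|\ge\lambda\ell\Big)\le C\,\pi_2(\ell)\,e^{-c\lambda}.\tag{15}$$

*Proof.* Put $k=L\ell$ and tile the lattice by translates of $\Lambda_k$. Call a box *fast* if the annulus $(k,2k)$ around its centre is crossed by a strand of at most $t$ steps. Boxes that do not touch are fast independently.

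Apply Proposition 4 at scale $k$. The upper limit of the probability that a box is fast is at most the probability that an arc of $\Gamma$ of content at most $L^{-7/4}$ crosses a fixed annulus. Only finitely many loops cross that annulus, and each is uniformly continuous. This probability therefore tends to zero as $L\to\infty$.

Fix $L$ large. By Peierls' counting argument, a self-avoiding chain of $N$ fast boxes starting at a given box has probability at most $e^{-cN}$.

For bounded $\lambda$, (15) follows from the definition of $\pi_2$ and (6). For large $\lambda$, the event in (15) makes every box visited up to time $t$ fast. There is then a chain of at least $c\lambda$ fast boxes that starts three boxes from the origin and stays at least that far away. This event does not depend on the mirrors in $\Lambda_k$. Independently, the particle must leave $\Lambda_k$, which has probability at most $C\pi_2(\ell)$. ∎

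We now turn to the proof of (II) and (III). First let $F$ be continuous with compact support in $\mathbb R^2\setminus\{0\}$. Let $f\ge0$ be continuous and compactly supported, with integral one. For an edge $e$, let $z_e$ be its midpoint mapped by $A/\ell$. Let $X_t^\pm(e)$ be the displacements after $t$ steps from $e$ in the two directions. By Proposition 4 and (14), along the subsequences considered there, almost surely

$$\frac1{2t}\sum_e\sum_\pm f(z_e)\,F\big(AX_t^\pm(e)/\ell\big)\longrightarrow\frac12\sum_{\gamma\in\Gamma}\sum_\pm\oint f(\gamma(u))\,F\big(\gamma(u\pm1)-\gamma(u)\big)\,du .$$

Only loops of diameter bounded below contribute, so the left side is bounded in $L^2$ by Lemma 3. By translation invariance its expectation is

$$\frac{2\ell^2}{t\sin\alpha}\,E\,F(AX_t/\ell)+o(1).$$

The expectation of the right side is $\int F\,d\Pi$. This proves (5) for such $F$.

Now let $F$ be as in (III). By (15), the region $|AX_t|>R\ell$ contributes at most $Ce^{-cR}$ to the left side of (5). For small displacements we use $P(|AX_t|>R)\le\pi_2(R)$. The function $\pi_2$ is regularly varying with index $-1/4$, so Potter's bounds give

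$$\frac{\ell^2}{t}\,E\big[|AX_t/\ell|^\sigma;\ |AX_t|\le a\ell\big]\le C\sum_{c\le 2^j\le a\ell}\Big(\frac{2^j}{\ell}\Big)^{\sigma}\frac{\pi_2(2^j)}{\pi_2(\ell)}\le Ca^{(\sigma-1/4)/2}$$

for $a\le1$. Both bounds are uniform for large $t$. They show that $\int|F|\,d\Pi<\infty$ and extend (5) to $F$. The measure $\Pi$ is nonzero, since some loops have period greater than one and multiple points have zero content. The choice $F(z)=|A^{-1}z|^\sigma$ then gives $E|X_t|^\sigma\asymp t\,\ell^{\sigma-2}$, completing (III).

For quadratic $F$ the length $\ell$ cancels from (5). This is the cancellation anticipated in [4]. Rotation invariance of $\Gamma$ gives $\int zz^T\,d\Pi=4D_*\,\mathrm{Id}$, with $0<D_*<\infty$. Therefore

$$\frac1t\,A\,E[X_tX_t^T]\,A^T\longrightarrow2D_*\sin\alpha\;\mathrm{Id}.$$

Inverting $A$ gives (3).

To obtain the algebraic form (4), put $x=\sin(\alpha/3)$ and $y=\sin((\pi-\alpha)/3)$. Then $x^2+xy+y^2=3/4$ and $\sin\alpha=4xy(x+y)$. Since $p=x/(x+y)$,

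$$\sin\alpha=\frac{3\sqrt3}{2}\,\frac{p(1-p)}{(1-p+p^2)^{3/2}} .$$

This completes the proof of the theorem. ∎

The result takes a simple form on the integrable curves of [6]. At loop fugacity one, write their spectral parameter as $iu$. Their first solution has $p/(1-p)=\sin(\pi/3-u)/\sin u$, and their second has $p/(1-p)=\sin(\pi/3-2u)/\sin2u$. Hence

$$D=\frac{D_*}{\sin3u}\quad(0<u<\pi/3),\qquad\qquad D=\frac{D_*}{\sin6u}\quad(0<u<\pi/6),$$

respectively.

In general the principal diffusion coefficients are $D_*\tan(\alpha/2)$ and $D_*\cot(\alpha/2)$, along the directions $(1,1)$ and $(1,-1)$. If the scatterer were drawn afresh at each collision, they would be $p/[4(1-p)]$ and $(1-p)/(4p)$. Since $\tan^2(\alpha/2)\sim\frac{27}{16}p^2$ as $p\to0$, the memory of the medium changes the anisotropy of the transport.

In summary, the mirror–rotator gas has a nonzero diffusion tensor on the whole surface $w_c=w_d$, apart from its two ballistic points, and is localized elsewhere. The determinant of the tensor is constant on that surface, and its shape is the one fixed by the star–triangle relation. The diffusion is carried by a fraction $t^{-1/7+o(1)}$ of the particles, which have travelled a distance $t^{4/7+o(1)}$. We have expressed $D_*$ by the continuum integral (2), but have not evaluated it in closed form. Finally, we note that input (B) is taken from the preprints [7,8] and is not reproved here; Lemmas 1–3 do not use it.
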